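\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cyA}{\mathfrak A}
\newcommand{\cyB}{\mathfrak B}
\newcommand{\bp}{\mathbf p}
\newcommand{\ii}{\mathbf i}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Breg}{B^{\rm reg}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{KP integrability of topological recursion through loop equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

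\begin{abstract}
Guo, Ji and Zhang proved that topological recursion on a spectral curve with one boundary point produces a tau-function of a polynomial reduction of the KP hierarchy, after a non-perturbative completion if the curve has positive genus. We give a short proof of this theorem which starts from the definition of the recursion and is the same in every genus.

The Hirota equation is obtained from the residue theorem for a product of two wave functions. At a critical point, the loop equations show that the span of the wave functions is stable under two differential operators, and a commutator identity then forces the residue to vanish. Neither the Witten--Kontsevich theorem nor the $x$-$y$ swap is used.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the Witten--Kontsevich theorem \cite{Wit91,Kon92}, the intersection numbers of $\psi$-classes on the moduli spaces of curves are governed by the KdV hierarchy. These numbers are also the output of the topological recursion \cite{EO07} on the Airy curve, so one may ask whether every spectral curve gives a tau-function. In positive genus the output must first be completed by theta functions, as in \cite{EM11}. Borot and Eynard \cite{BE12} conjectured that the completed theory is integrable.

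Guo, Ji and Zhang \cite{GJZ} made this integrability the basis of a generalized Witten conjecture, and proved it for curves with one boundary point. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin gave other proofs, valid for general curves \cite{ABDKS26a,ABDKS24,ABDKS26b}. Each of these proofs transports integrability from a case where it is already known. The purpose of this paper is to derive it directly from the recursion.

\subsection{Topological recursion and KP integrability}\label{sec:statement}
A spectral curve $\mathcal C=(\Sigma,x,y)$ consists of:
\begin{itemize}
\item a compact connected Riemann surface $\Sigma$ of genus $\fg$, with a symplectic basis $\{\cyA_j,\cyB_j\}_{j=1}^{\fg}$ of $H_1(\Sigma,\mathbb Z)$;
\item a possibly multi-valued function $x$ such that $dx$ is meromorphic with simple zeros; the zeros of $dx$ are the \emph{critical points} and its poles are the \emph{boundary points};
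\item at each critical point $a$, a holomorphic germ $y$ with $dy(a)\neq0$.
\end{itemize}
Let $\omega_{g,n}$ be the multi-differentials of the recursion (see \S\ref{sec:recursion}), with $\omega_{0,2}=B$ the Bergman kernel. Let $du=(du_1,\dots,du_\fg)$ be the normalized holomorphic differentials and $\tau$ the period matrix.

Fix a boundary point $b$ and a local coordinate $\lambda^{-1}$ vanishing at $b$. For variables $\bp=(p_1,p_2,\dots)$ put
\[
\xi_\bp=\sum_{k\ge1}\frac{p_k}{k}\lambda^k,\qquad
\gamma_\bp(\omega)=\Res_{b}\xi_\bp\,\omega,\qquad
\Breg=B-\frac{d\lambda_1d\lambda_2}{(\lambda_1-\lambda_2)^2}.
\]
Thus $\gamma_\bp$ expands a form holomorphic at $b$ in the basis $d\lambda^{-k}$ and replaces $d\lambda^{-k}$ by $p_k$. For a linear functional $\gamma$ on $1$-forms, write $\gamma^{\otimes n}$ for its application to $n$ variables, and set
\[
F(\gamma)=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\,\gamma^{\otimes n}\omega_{g,n}.
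\]
The terms with $n=0$ are constants whose values play no role. The generating series of TR descendents of \cite{GJZ} is
\[
Z(\bp;\hbar)=\exp\Big(\tfrac12\gamma_\bp^{\otimes2}\Breg+F(\gamma_\bp)\Big).
\]
For $\ell\in\mathbb R^\fg$ put $\gamma_{\bp,\ell}=\gamma_\bp+\sum_j\ell_j\oint_{\cyB_j}$ and
\begin{equation}\label{eq:Zl}
Z_\ell(\bp)=\exp\Big(\tfrac12\gamma_\bp^{\otimes2}\Breg+2\pi\ii\,\ell^t\gamma_\bp(du)+\pi\ii\,\ell^t\tau\ell+F(\gamma_{\bp,\ell})\Big).
\end{equation}
The non-perturbative generating series with parameters $\mu,\nu\in\mathbb R^\fg$ and $w\in\C^\fg$ is
\begin{equation}\label{eq:ZNP}
Z^{\rm NP}_{\mu,\nu}(\bp;\hbar;w)=\sum_{\ell\in\mathbb Z^\fg+\mu}e^{2\pi\ii\,\ell^t(w+\nu)}\,Z_\ell(\bp).
\end{equation}
In \cite[\S4.2]{GJZ} this series is written as a differential operator in $\nabla_w=\frac1{2\pi\ii}\pd_w$ applied to a theta function. Formula \eqref{eq:ZNP} is that definition read term by term, since $\nabla_w$ multiplies the $\ell$-th term of the theta series by $\ell$ (compare \cite[\S1.2]{GZ26}). For $\fg=0$ the sum has the single term $Z$.

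\begin{maintheorem}[TR-KP]\label{thm:main}
Let $\mathcal Z=Z(\bp;\hbar)$ if $\fg=0$, and let $\mathcal Z=Z^{\rm NP}_{\mu,\nu}(\bp;\hbar;w)$, with any $\mu,\nu,w$, if $\fg\ge1$.
\begin{enumerate}
\item[(i)] The series $\mathcal Z$ is a KP tau-function in the times $\{p_k/k\}_{k\ge1}$.
\item[(ii)] Suppose that $x$ is meromorphic, that $b$ is its only pole, and that $x\in\C[\lambda]$ near $b$. Then $\mathcal Z$ is a tau-function of the polynomial-reduced KP hierarchy. That is, it also satisfies
\[
\widehat{x^k}\,\mathcal Z=0,\qquad k\ge1,
\]
where the hat is the linear map with $\widehat{\lambda^i}=i\,\pd_{p_i}$ for $i\geq 1$ and $\widehat 1=0$.
\end{enumerate}
\end{maintheorem}

Part (ii) is \cite[Theorem I]{GJZ} in full. Part (i) holds for any number of boundary points, as is known from \cite{ABDKS26a,ABDKS24,ABDKS26b}. Our contribution is the proof. The translation of the theorem to geometric descendents, carried out in \cite{GJZ}, is not revisited here.

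\subsection{Relation to earlier work}
The proof in \cite{GJZ} identifies the recursion with Givental's formula \cite{DOSS14}, conjugates vertex operators through that formula, and ends with the Witten--Kontsevich theorem at each critical point. The genus zero proof in \cite{ABDKS26a} deforms $y$ to a global coordinate by KP symmetries, and then applies the $x$-$y$ swap formula \cite{ABDKS22} and its compatibility with KP \cite{ABDKS25}. In \cite{ABDKS24} both steps are extended to the non-perturbative differentials. The proof in \cite{ABDKS26b} shows that a convolution of systems of differentials preserves integrability, and applies this to the genus zero theorem and to Krichever's solutions \cite{Kri77}.

We use none of these results. Our inputs are the classical properties of the prime form, the symmetry and pole structure of $\omega_{g,n}$, and the Hirota form of the KP hierarchy.

Several ideas below come from earlier work.
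\begin{itemize}
\item Checking a Hirota equation at the critical points is Givental's method \cite{Giv03}, which \cite{GJZ} also follows. The monodromy argument of \S\ref{sec:global} is the usual one for Baker--Akhiezer functions \cite{Kri77}, in the non-perturbative form of \cite{BE12,Iwa20,EGMO,GJZ}.
\item The loop equations are those of \cite{EO07,BEO15}, and generalized cycles are taken from \cite{Eyn17}.
\item Differential equations for wave functions are derived from loop equations in \cite{BoE17,Iwa20,EG,EGMO}. Step~1 in the proof of Lemma~\ref{lem:stable} is a local version of that computation. Closest to our \S\ref{sec:local} are \cite[Proposition 4.7]{Iwa20} and \cite[\S6.5]{EGMO}. There $y$ is globally meromorphic, and the compatibility of a Lax system is used to exclude poles of its coefficients at the branch points.
\item The operators $x$ and $Y_\pm$ of \S\ref{sec:local} are local analogues of the Kac--Schwarz operators \cite{KS91}. The argument of \S\ref{sec:descent} imitates the textbook proof that the Weyl algebra is simple.
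\end{itemize}
The step which appears to be new is to treat the wave functions of \emph{all} generalized cycles together, as one module at a critical point. The deformation terms in the differential equations then stay inside the module, and there is no need to compute them.

\subsection{Outline of the paper}
In \S\ref{sec:TR} we recall the recursion and derive its loop equations. In \S\ref{sec:local} we show that a product of two wave functions has no residue at a critical point. In \S\ref{sec:KP} we deduce Theorem~\ref{thm:main} from the residue theorem.

\section{Topological recursion and its loop equations}\label{sec:TR}
In this section we list the standard facts that we need, and prove the loop equations in the form used later. Throughout the paper $\hbar$ is formal, and analytic statements refer to each coefficient of $\hbar$ separately.

\subsection{Bergman kernel and prime form}
The following facts are in \cite[Chapter II]{Fay73}. The Bergman kernel is symmetric. Its only pole is on the diagonal, where $B=\frac{dt_1dt_2}{(t_1-t_2)^2}+\text{holomorphic}$ in any local coordinate $t$. Its periods are
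\begin{equation}\label{eq:periods}
\oint_{\cyA_j}B(\cdot,z)=0,\qquad \oint_{\cyB_j}B(\cdot,z)=2\pi\ii\,du_j(z).
\end{equation}
The prime form $E(z_1,z_2)$ is a holomorphic antisymmetric $(-\frac12,-\frac12)$-form on the square of the universal cover $\widetilde\Sigma$. It vanishes only when $z_1$ and $z_2$ lie over the same point of $\Sigma$. It satisfies
\begin{equation}\label{eq:prime}
B=d_1d_2\log E,\qquad E(z_1,z_2)\sqrt{dt_1dt_2}=(t_1-t_2)\big(1+O((t_1-t_2)^2)\big)
\end{equation}
in any local coordinate $t$. For $\fg=0$ it is $(z_1-z_2)/\sqrt{dz_1dz_2}$.

Fix a lift of $b$, put $u(z)=\int_b^zdu$, and trivialize the second argument of $E(z,b)$ by the coordinate $\lambda^{-1}$. When $z$ is continued along a loop of class $k\cdot\cyA+m\cdot\cyB$, with $k,m\in\mathbb Z^\fg$,
\begin{equation}\label{eq:monodromy}
u(z)\mapsto u(z)+k+\tau m,\qquad
\frac1{E(z,b)}\mapsto\pm\frac{e^{\pi\ii\,m^t\tau m+2\pi\ii\,m^tu(z)}}{E(z,b)}.
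\end{equation}

\subsection{The recursion and generalized cycles}\label{sec:recursion}
Near a critical point, let $z\mapsto\bar z$ be the nontrivial involution preserving $x$. Write $[n]=\{1,\dots,n\}$. Starting from $\omega_{0,2}=B$, one defines for $2g-1+n>0$
\begin{equation}\label{eq:TR}
\omega_{g,n+1}(z_0,z_{[n]})=\sum_a\Res_{z=a}\frac{\int_{\bar z}^zB(z_0,\cdot)}{2(y(z)-y(\bar z))\,dx(z)}\,R_{g,n}(z;z_{[n]}),
\end{equation}
where $a$ runs over the critical points and
\[
R_{g,n}(z;z_{[n]})=\omega_{g-1,n+2}(z,\bar z,z_{[n]})+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[n]}}\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(\bar z,z_J).
\]
Terms containing $\omega_{0,1}$ or a negative genus are omitted.

Call $\omega_{g,n}$ \emph{stable} if $2g-2+n>0$. By \cite{EO07}, a stable $\omega_{g,n}$ is symmetric and meromorphic. In each variable its poles lie at the critical points, have no residue, and have order at most $6g-4+2n$. The $1$-forms with these properties span a finite-dimensional space, so $\omega_{g,n}$ is a finite sum of products of such forms. Its $\cyA$-periods vanish by \eqref{eq:periods} and \eqref{eq:TR}.

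\begin{definition}
A \emph{generalized cycle} is a finite complex linear combination $\gamma$ of functionals on $1$-forms of two kinds: a Taylor coefficient at a non-critical point, and the integral along a compact path avoiding the critical points. The union of these points and paths is the \emph{support} of $\gamma$.
\end{definition}

We write $\gamma B$ for the $1$-form obtained by applying $\gamma$ to one variable of $B$. It is holomorphic off the support, and in particular at the critical points. For $m=1,2$ define the functions
\[
W^\gamma_m(z_1,\dots,z_m)=\sum_{\substack{g,n\ge0\\2g-2+m+n\ge0}}\frac{\hbar^{2g-2+m+n}}{n!}\,
\frac{\gamma^{\otimes n}\omega_{g,m+n}(z_1,\dots,z_m,\cdot\,)}{dx(z_1)\cdots dx(z_m)}.
\]

\subsection{Loop equations}
\begin{convention}\label{conv}
When working at a critical point $a$, we subtract the constant $x(a)$ from $x$ and use a coordinate $z$ on a small disc around $a$ in which $x=z^2$. Then $\bar z=-z$. We also replace $y$ by its odd part, which does not change \eqref{eq:TR}. So $y^2$ is a power series in $x$, and $dy(a)\ne0$ means that
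\begin{equation}\label{eq:kappa}
y^2=\kappa x+O(x^2),\qquad\kappa\neq0.
\end{equation}
\end{convention}

\begin{lemma}\label{lem:loop}
For stable $\omega_{g,n+1}$, the form $\omega_{g,n+1}(z,z_{[n]})+\omega_{g,n+1}(\bar z,z_{[n]})$ is holomorphic at $z=a$. For every generalized cycle $\gamma$, the even functions
\begin{align*}
L^\gamma(z)&=W^\gamma_1(z)+W^\gamma_1(-z),\\
Q^\gamma(z)&=\hbar\big(W^\gamma_2(z,-z)+W^\gamma_1(z)W^\gamma_1(-z)\big)+y(z)\big(W^\gamma_1(-z)-W^\gamma_1(z)\big)
\end{align*}
are holomorphic at $z=0$.
\end{lemma}

\begin{proof}
Fix non-critical points $z_{[n]}$. Put $\omega(z)=\omega_{g,n+1}(z,z_{[n]})$ and $\rho=R_{g,n}/(2y\,dx)$. By symmetry $R_{g,n}$ is invariant under $z\mapsto\bar z$. Hence $\rho(\bar z)=-\rho(z)$, so $\rho$ is an even Laurent series times $dz$. For $|z|<|z_0|$,
\[
\frac12\int_{-z}^zB(z_0,\cdot)=\sum_{k\ge0}\frac{z^{2k+1}}{z_0^{2k+2}}\,dz_0+\text{holomorphic}.
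\]
The other critical points contribute to \eqref{eq:TR} forms that are holomorphic at $a$. Therefore $\eta=\omega-\rho$ is holomorphic at $a$. This also holds for $(g,n)=(0,1)$, where $R_{0,1}=0$. It follows that
\begin{align*}
\omega(z)+\omega(\bar z)&=\eta(z)+\eta(\bar z)=O(z)\,dz,\\
R_{g,n}+y\,dx\,\big(\omega(\bar z)-\omega(z)\big)&=y\,dx\,\big(\eta(\bar z)-\eta(z)\big)=O(z^2)\,dz^2.
\end{align*}
Divide the first line by $dx=2z\,dz$ and the second by $dx^2$. Apply $\frac{\hbar^{2g-1+n}}{n!}\gamma^{\otimes n}$ to the variables $z_{[n]}$ and sum over $(g,n)\neq(0,0)$. The left-hand sides become $L^\gamma$ and $Q^\gamma$.
\end{proof}

\section{Wave functions at a critical point}\label{sec:local}
In this section we prove the local statement on which Theorem~\ref{thm:main} rests. We fix a critical point $a$, adopt Convention~\ref{conv}, and choose a lift to $\widetilde\Sigma$ of the disc around $a$. A prime, or $\pd$, denotes $d/dx$.

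\subsection{Local wave functions}
\begin{definition}
The \emph{local wave function} of a generalized cycle $\gamma$ and a sign $\ep=\pm1$ is
\begin{equation}\label{eq:f}
f^\ep_\gamma(z)=\frac1{E(z,b)\sqrt{dx(z)}}\exp\bigg(\ep\int_a^z\gamma B+F\Big(\gamma+\ep\int_b^z\Big)\bigg).
\end{equation}
\end{definition}

The stable $\omega_{g,n}$ have no residues, so the $F$-term is single-valued and meromorphic in the disc. We identify $f^\ep_\gamma$ with its expansion at $z=0$, which lies in
\[
\mathcal K=z^{-1/2}\,\C((z))[[\hbar]].
\]
Only finitely many $\omega_{g,n}$ enter at each order in $\hbar$, and $\gamma B$ is holomorphic at $a$. Hence there are integers $0\le N_0\le N_1\le\cdots$, \emph{independent of $\gamma$}, such that $f=f_\gamma^\ep$ satisfies
\begin{equation}\label{eq:bound}
[\hbar^d]f\in z^{-N_d-1/2}\,\C[[z]]\qquad\text{for all }d\ge0.
\end{equation}
For $f_1,f_2\in\mathcal K$ put $\langle f_1,f_2\rangle=\Res_{z=0}f_1f_2\,dx\in\C[[\hbar]]$.

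\begin{proposition}\label{prop:local}
For any two generalized cycles $\gamma_1,\gamma_2$ we have $\langle f^+_{\gamma_1},f^-_{\gamma_2}\rangle=0$.
\end{proposition}

The proof takes the next two subsections.

\subsection{From loop equations to differential operators}
Give $\mathcal K$ the topology of convergence of each coefficient of $\hbar^dz^j$. Define
\[
M^\ep=\text{the closure of the $\C[[x]][\hbar]$-span of the series $f^\ep_\gamma$, for all }\gamma.
\]
Every element of $M^\ep$ satisfies \eqref{eq:bound}. Being a closed subspace, $M^\ep$ contains the coefficientwise derivatives and integrals of its families with respect to a parameter, because these are limits of difference quotients and of Riemann sums.

Consider the operators
\[
Y_\ep=y+\ep\hbar\,\pd,\qquad
P_\ep=\frac{Y_\ep^2-y^2}{\hbar}=\hbar\,\pd^2+\ep\,(2y\,\pd+y').
\]
These operators, and multiplication by any element of $\C[[x]][\hbar]$, are continuous on the space of series satisfying \eqref{eq:bound}. Indeed, each coefficient of the image is a finite linear combination of coefficients of the argument. In particular $M^\ep$ is a $\C[[x]][\hbar]$-module. For $c\in\C[[x]]$, a direct computation gives
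\begin{equation}\label{eq:comm}
[Y_\ep,c]=\ep\hbar\,c',\qquad[P_\ep,c]=2\ep\,c'\,Y_\ep+\hbar\,c'',\qquad[P_\ep,Y_\ep]=\ep\,(y^2)'.
\end{equation}

\begin{lemma}\label{lem:stable}
The operators $Y_\ep$ and $P_\ep$ preserve $M^\ep$.
\end{lemma}

\begin{proof}
Fix $\gamma$ and put $f=f^\ep_\gamma$. Let $z_0$ be a second point of the disc, and $x_0=z_0^2$. Choose $r>0$ so small that the set $|x_0|\le r$ lies in the disc and misses the support of $\gamma$. For $0<|x|<r$, let $W_1,W_2,L,Q$ denote the functions of \S\ref{sec:TR} for the generalized cycle $\gamma+\ep\int_b^z$. They depend on $z$ as a parameter. We will expand $f(z)L(z_0)$ and $f(z)Q(z_0)$ at $x_0=x$ and show that the coefficients lie in $M^\ep$.

\smallskip
\emph{Step 1: the expansions.} By \eqref{eq:prime},
\begin{equation}\label{eq:W1}
W_1(z_0)=\ep\,\pd_{x_0}\log\frac{E(z_0,z)}{E(z_0,b)}+\frac{\gamma B(z_0)}{dx_0}+W_1^{\rm st}(z_0),
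\end{equation}
where $W_1^{\rm st}$ collects the stable terms. So in $|x_0|\le r$ the function $W_1(z_0)$ is meromorphic with poles only at $z_0=0$ and $z_0=z$, while $W_2(z_0,-z_0)$ has a pole only at $z_0=0$. By Lemma~\ref{lem:loop}, $L$ and $Q$ are therefore meromorphic functions of $x_0$ in $|x_0|\le r$ whose only pole is $x_0=x$.

The derivative of $F(\gamma+\ep\int_b^z)$ with respect to $x$ is $\ep W_1^{\rm st}(z)$. Comparing \eqref{eq:W1} with the logarithmic derivative of \eqref{eq:f}, and using \eqref{eq:prime} in the coordinate $x$, we find
\[
W_1(z_0)=\frac{\ep}{x_0-x}+\ep\,\frac{f'}{f}+O(x_0-x)\qquad\text{as }z_0\to z.
\]
Next put $v(z)=W_1(-z_0)|_{z_0=z}$. At fixed $z_0$, the derivative of $W_1(-z_0)$ with respect to the parameter $x$ is $\ep W_2(z,-z_0)$. By the chain rule,
\[
W_1(-z_0)=v+\big(v'-\ep W_2(z,-z)\big)(x_0-x)+O\big((x_0-x)^2\big).
\]
Substitute both expansions into $L$ and $Q$. The two terms containing $W_2(z,-z)$ cancel, and we get
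\[
fL=\frac{\ep f}{x_0-x}+L_0+O(x_0-x),\qquad fQ=\frac{Q_{-1}}{x_0-x}+Q_0+O(x_0-x),
\]
where, with $h=vf$,
\[
L_0=\ep f'+h,\qquad Q_{-1}=\ep(\hbar h-yf),\qquad Q_0=\ep(\hbar h-yf)'+yh.
\]
Eliminating $h$ gives
\begin{equation}\label{eq:YP}
Y_\ep f=\hbar L_0-\ep\,Q_{-1},\qquad P_\ep f=Y_\ep L_0-Q_0.
\end{equation}

\smallskip
\emph{Step 2: $L_0$, $Q_{-1}$ and $Q_0$ lie in $M^\ep$.} Fix $z_0$ with $|x_0|=r$, and let $e_\pm$ be the generalized cycles $\omega\mapsto(\omega/dx)(\pm z_0)$. For $s,t\in\C$, the series $f_{s,t}=f^\ep_{\gamma+se_++te_-}$ lies in $M^\ep$, and its coefficients are polynomials in $s,t$. By \eqref{eq:f}, at $s=t=0$ we have
\begin{gather*}
\pd_s\log f_{s,t}=W_1(z_0)+c_1,\qquad\pd_t\log f_{s,t}=W_1(-z_0)+c_2,\\
\pd_s\pd_t\log f_{s,t}=W_2(z_0,-z_0)+c_3.
\end{gather*}
Here the complex numbers $c_i$ come from the terms involving $B$ and do not depend on $z$. The series $f$, $\pd_sf_{s,t}$, $\pd_tf_{s,t}$ and $\pd_s\pd_tf_{s,t}$ all lie in $M^\ep$. Hence so do
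\[
fW_1(z_0),\qquad fW_1(-z_0),\qquad f\big(W_2(z_0,-z_0)+W_1(z_0)W_1(-z_0)\big).
\]
Since $y(z_0)$ is a number, $fL(z_0)$ and $fQ(z_0)$ lie in $M^\ep$ as well. Because $x_0=x$ is the only pole of $L$ and $Q$, integration over the circle $|x_0|=r$ gives
\[
L_0=\frac1{2\pi\ii}\oint\frac{fL\,dx_0}{x_0-x},\qquad
Q_{-1}=\frac1{2\pi\ii}\oint fQ\,dx_0,\qquad
Q_0=\frac1{2\pi\ii}\oint\frac{fQ\,dx_0}{x_0-x}.
\]
On this circle $(x_0-x)^{-1}\in\C[[x]]$, so all three integrands lie in $M^\ep$. The integrals commute with taking Laurent coefficients in $z$, and so they lie in $M^\ep$ too.

\smallskip
\emph{Step 3: conclusion.} The first formula of \eqref{eq:YP} shows that $Y_\ep f^\ep_\gamma\in M^\ep$ for all $\gamma$. By \eqref{eq:comm} and continuity, $Y_\ep$ preserves $M^\ep$. The second formula then shows that $P_\ep f^\ep_\gamma\in M^\ep$. By \eqref{eq:comm} and continuity again, $P_\ep$ preserves $M^\ep$.
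\end{proof}

\subsection{From differential operators to the vanishing of residues}\label{sec:descent}
\begin{proof}[Proof of Proposition~\ref{prop:local}]
Write $Y=Y_+$ and $P=P_+$. Let $\mathcal W$ be the algebra of operators generated by $\C[[x]][\hbar]$, $Y$ and $P$. An exact form has no residue, so the adjoint of $\pd$ for $\langle\,,\rangle$ is $-\pd$. The adjoints of $Y$ and $P$ are thus $Y_-$ and $P_-$. By Lemma~\ref{lem:stable}, each element of $\mathcal W$ preserves $M^+$ and has an adjoint which preserves $M^-$.

We prove by induction on $d$ that $\langle M^+,M^-\rangle\subset\hbar^d\C[[\hbar]]$. This is trivial for $d=0$. Assume it for some $d$, and put
\[
\mathcal I=\big\{D\in\mathcal W:\ \langle DM^+,M^-\rangle\subset\hbar^{d+1}\C[[\hbar]]\big\}.
\]
By the previous paragraph, $\mathcal I$ is a two-sided ideal of $\mathcal W$. It contains $\hbar$ by the induction hypothesis, and it contains $x^{N_d}$ by \eqref{eq:bound}. We must show that it contains $1$.

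For $c\in\C[[x]]$, the relations \eqref{eq:comm} and $Y^2=y^2+\hbar P$ give
\[
[P,[P,c]]\equiv[P,2c'Y]\equiv4c''Y^2+2c'(y^2)'\equiv4c''y^2+2c'(y^2)'\pmod{\hbar\mathcal W}.
\]
Suppose that $x^k\in\mathcal I$ with $k\ge1$, and take $c=x^k$. Then the last expression lies in $\mathcal I$, and by \eqref{eq:kappa} it equals
\[
2k(2k-1)\,\kappa\,x^{k-1}\big(1+O(x)\big).
\]
This is $x^{k-1}$ times a unit of $\C[[x]]$, so $x^{k-1}\in\mathcal I$. Descending from $k=N_d$, we reach $1\in\mathcal I$. This completes the induction, and so $\langle M^+,M^-\rangle=0$.
\end{proof}

\section{KP integrability and its polynomial reduction}\label{sec:KP}
In this section we continue the integrand of the Hirota equation from the boundary point to the whole curve, and deduce Theorem~\ref{thm:main}. For $\fg=0$ all vectors are empty, and sums over $\ell$ have one term.

\subsection{The Hirota quadratic equation}
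Let $[\lambda^{-1}]=(\lambda^{-1},\lambda^{-2},\dots)$. For $z$ near $b$ and $\lambda=\lambda(z)$, put
\begin{equation}\label{eq:Psi}
\Psi^\ep(z;\bp)=e^{-\ep\xi_\bp}\,\mathcal Z\big(\bp+\ep[\lambda^{-1}]\big)\sqrt{d\lambda}.
\end{equation}
The KP hierarchy for $\mathcal Z$, in the times $p_k/k$, is the Hirota quadratic equation (see \cite{MJD00})
\begin{equation}\label{eq:HQE}
\Res_{z=b}\Psi^+(z;\bp)\,\Psi^-(z;\tilde\bp)=0,
\end{equation}
understood as an identity of power series in $\hbar$ and two sets of variables $\bp,\tilde\bp$.

A monomial involves finitely many variables. So we may assume that $p_k=\tilde p_k=0$ for $k>K$, with $K$ arbitrary. Formula \eqref{eq:Psil} below shows that $\mathcal Z(\bp+\ep[\lambda^{-1}])$ is then holomorphic in $\bp\in\C^K$ and in $\lambda^{-1}$ near $0$. Thus the formal residue in \eqref{eq:HQE} is the Taylor series in $\bp,\tilde\bp$ of the analytic residue, and it suffices to prove \eqref{eq:HQE} for $\bp,\tilde\bp\in\C^K$. We represent the $\cyB_j$ by loops avoiding $b$ and the critical points, so that each $\gamma_{\bp,\ell}$ is a generalized cycle.

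\subsection{From the boundary point to the whole curve}\label{sec:global}
For a polynomial $q$ in $\lambda$, the residue theorem on the $\lambda_1$-sphere shows that $q(\lambda_1)\frac{d\lambda_1d\lambda}{(\lambda_1-\lambda)^2}$ has residue $-dq(\lambda)$ at $\lambda_1=\infty$. Hence, for $z\ne b$ near $b$,
\begin{equation}\label{eq:resB}
\Res_bq\,\Breg(\cdot,z)=\Res_bq\,B(\cdot,z)+dq(z).
\end{equation}

\begin{proposition}\label{prop:global}
For $\bp,\tilde\bp\in\C^K$, the form $\Psi^+(z;\bp)\Psi^-(z;\tilde\bp)$ continues to a single-valued $1$-form on $\Sigma$, holomorphic away from $b$ and the critical points. Its residue at every critical point is zero.
\end{proposition}

\begin{proof}
Define $\Psi^\ep_\ell$ by \eqref{eq:Psi} with $Z_\ell$ in place of $\mathcal Z$, so that
\begin{equation}\label{eq:sum}
\Psi^\ep=\sum_{\ell\in\mathbb Z^\fg+\mu}e^{2\pi\ii\,\ell^t(w+\nu)}\,\Psi^\ep_\ell.
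\end{equation}

\emph{Continuation.} The shift $\bp\mapsto\bp+\ep[\lambda^{-1}]$ turns $\gamma_\bp$ into $\gamma_\bp+\ep\int_b^z$ in \eqref{eq:Zl}. We compute the two new terms containing $\Breg$. With $t=\lambda^{-1}$, formula \eqref{eq:prime} gives $\Breg=d_1d_2\log G$, where $G=E\sqrt{dt_1dt_2}/(t_1-t_2)$ is symmetric and equals $1$ on the diagonal. Hence, for a suitable branch of the square root,
\[
\exp\Big(\frac12\int_b^z\!\!\int_b^z\Breg\Big)\sqrt{d\lambda}=\frac{\sqrt{d\lambda}}{G(z,b)}=\frac{\ii}{E(z,b)}.
\]
The cross term combines with $e^{-\ep\xi_\bp}$ to give $e^{\ep\varphi_\bp}$, where $\varphi_\bp=-\xi_\bp+\int_b^z\gamma_\bp\Breg$. By \eqref{eq:resB}, $d\varphi_\bp=\gamma_\bp B$. This form is holomorphic on $\Sigma\setminus\{b\}$ and has no residue at $b$, so $\varphi_\bp$ continues meromorphically to $\widetilde\Sigma$. Altogether,
\begin{equation}\label{eq:Psil}
\Psi^\ep_\ell=\frac{C(\bp)}{E(z,b)}\exp\bigg(\ep\varphi_\bp(z)+S_\ell(z)+F\Big(\gamma_{\bp,\ell}+\ep\int_b^z\Big)\bigg),
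\end{equation}
where
\[
C(\bp)=\ii\exp\big(\tfrac12\gamma_\bp^{\otimes2}\Breg\big),\qquad
S_\ell(z)=\pi\ii\,\ell^t\tau\ell+2\pi\ii\,\ell^t\big(\gamma_\bp(du)+\ep u(z)\big).
\]
The right-hand side of \eqref{eq:Psil} is holomorphic on $\widetilde\Sigma$ away from the preimages of $b$ and of the critical points. At each order in $\hbar$, it depends on $\ell$ as $e^{S_\ell}$ times a polynomial. Since $\operatorname{Im}\tau>0$, the sum \eqref{eq:sum} converges absolutely and locally uniformly in $z$ and $\bp$.

\smallskip
\emph{Monodromy.} Continue $z$ along a loop of class $k\cdot\cyA+m\cdot\cyB$. The stable $\omega_{g,n}$ have no $\cyA$-periods, so in the $F$-term $\ell$ is replaced by $\ell+\ep m$. By \eqref{eq:periods}, $\varphi_\bp$ increases by $2\pi\ii\,m^t\gamma_\bp(du)$. Together with \eqref{eq:monodromy}, this shows that the remaining factors of \eqref{eq:Psil} are multiplied by a sign and by the exponential of
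\[
\pi\ii\,m^t\tau m+2\pi\ii\,m^tu+2\pi\ii\ep\,m^t\gamma_\bp(du)+2\pi\ii\ep\,\ell^t(k+\tau m)
=S_{\ell+\ep m}-S_\ell+2\pi\ii\ep\,\ell^tk.
\]
Thus $\Psi^\ep_\ell\mapsto\pm e^{2\pi\ii\ep\,\mu^tk}\,\Psi^\ep_{\ell+\ep m}$. Shifting the index in \eqref{eq:sum} gives
\[
\Psi^\ep\mapsto\pm e^{2\pi\ii\ep\,(\mu^tk-m^t(w+\nu))}\,\Psi^\ep.
\]
The sign is the one in \eqref{eq:monodromy}, and depends on neither $\ep$ nor $\bp$. The multipliers of $\Psi^+(z;\bp)$ and $\Psi^-(z;\tilde\bp)$ are therefore mutually inverse, and the product is single-valued.

\smallskip
\emph{Residues.} By \eqref{eq:periods}, $d(\ep\varphi_\bp+S_\ell)=\ep\,\gamma_{\bp,\ell}B$. Comparing \eqref{eq:Psil} with \eqref{eq:f}, we see that near a critical point $\Psi^\ep_\ell$ is a constant multiple of $f^\ep_{\gamma_{\bp,\ell}}\sqrt{dx}$. By Proposition~\ref{prop:local}, each product $\Psi^+_{\ell}(z;\bp)\Psi^-_{\tilde\ell}(z;\tilde\bp)$ has zero residue there. The sum over $\ell,\tilde\ell$ converges uniformly on a small circle around the point, so its residue is zero as well.
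\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of part \textup{(i)}]
The form in Proposition~\ref{prop:global} has finitely many isolated singularities on the compact surface $\Sigma$, so its residues add up to zero. Those at the critical points vanish. Hence the residue at $b$ vanishes, which is \eqref{eq:HQE}.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Put $\delta_k(\omega)=\Res_bx^k\omega$. Since $i\,\pd_{p_i}\xi_\bp=\lambda^i$, the vector field $\widehat{x^k}$ sends $\gamma_\bp(\omega)$ to $\delta_k(\omega)$ whenever $\omega$ is holomorphic at $b$. By \eqref{eq:Zl}, it is enough to show that $\delta_k$, applied to one variable, annihilates $du$, the stable $\omega_{g,n}$, and $\Breg$. As $x$ has no pole other than $b$, each case follows from the residue theorem.
\begin{itemize}
\item The form $x^kdu_j$ has no pole other than $b$, so $\delta_k(du_j)=0$.
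\item Let $\omega$ be a stable $\omega_{g,n}$, regarded as a form in one variable. The other poles of $x^k\omega$ are the critical points. The residue at such a point is half that of $x^k(\omega(z)+\omega(\bar z))$, which is zero by Lemma~\ref{lem:loop}.
\item The only other pole of $x^kB(\cdot,z)$ is at $z$, with residue $d(x^k)(z)$. So $\delta_kB=-d(x^k)$. Since $x^k\in\C[\lambda]$, equation \eqref{eq:resB} gives $\delta_k\Breg=0$.
\end{itemize}
Hence $\widehat{x^k}Z_\ell=0$ for every $\ell$, and so $\widehat{x^k}\mathcal Z=0$.
\end{proof}

\section*{List of Symbols}
\noindent
\begin{tabular}{@{}l@{\hspace{2em}}p{0.72\textwidth}}
$a$, $b$ & a critical point; the chosen boundary point\\
$B$, $E$ & Bergman kernel and prime form\\
$\gamma$, $\gamma_\bp$, $\gamma_{\bp,\ell}$ & generalized cycles (\S\ref{sec:statement}, \S\ref{sec:recursion})\\
$F(\gamma)$ & sum of the stable $\omega_{g,n}$ evaluated on $\gamma$ (\S\ref{sec:statement})\\
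$W_1^\gamma$, $W_2^\gamma$ & one- and two-point functions in the presence of $\gamma$ (\S\ref{sec:recursion})\\
$L^\gamma$, $Q^\gamma$ & linear and quadratic loop expressions (Lemma~\ref{lem:loop})\\
$f^\ep_\gamma$, $M^\ep$ & local wave functions and their closed span (\S\ref{sec:local})\\
$Y_\ep$, $P_\ep$ & the operators preserving $M^\ep$ (Lemma~\ref{lem:stable})\\
$\Psi^\ep$ & the two factors of the Hirota integrand (equation \eqref{eq:Psi})
\end{tabular}

\begin{thebibliography}{99}

\bibitem{ABDKS22} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{A universal formula for the $x$-$y$ swap in topological recursion}, J. Eur. Math. Soc. (2025), arXiv:2212.00320.

\bibitem{ABDKS25} \bysame, \emph{KP integrability through the $x$-$y$ swap relation}, Selecta Math. (N.S.) \textbf{31} (2025), article 42.

\bibitem{ABDKS26a} \bysame, \emph{Any topological recursion on a rational spectral curve is KP integrable}, Comm. Math. Phys. \textbf{407} (2026), article 69.

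\bibitem{ABDKS24} \bysame, \emph{KP integrability of non-perturbative differentials}, arXiv:2412.18592.

\bibitem{ABDKS26b} \bysame, \emph{Blobbed topological recursion and KP integrability}, Selecta Math. (N.S.) \textbf{32} (2026), article 25.

\bibitem{BE12} G.~Borot, B.~Eynard, \emph{Geometry of spectral curves and all order dispersive integrable system}, SIGMA \textbf{8} (2012), 100.

\bibitem{BEO15} G.~Borot, B.~Eynard, N.~Orantin, \emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. \textbf{9} (2015), 51--187.

\bibitem{BoE17} V.~Bouchard, B.~Eynard, \emph{Reconstructing WKB from topological recursion}, J. \'Ec. polytech. Math. \textbf{4} (2017), 845--908.

\bibitem{DOSS14} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. \textbf{328} (2014), 669--700.

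\bibitem{Eyn17} B.~Eynard, \emph{The geometry of integrable systems. Tau functions and homology of spectral curves. Perturbative definition}, arXiv:1706.04938.

\bibitem{EG} B.~Eynard, E.~Garcia-Failde, \emph{From topological recursion to wave functions and PDEs quantizing hyperelliptic curves}, arXiv:1911.07795.

\bibitem{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal, N.~Orantin, \emph{Quantization of classical spectral curves via topological recursion}, arXiv:2106.04339.

\bibitem{EM11} B.~Eynard, M.~Mari\~no, \emph{A holomorphic and background independent partition function for matrix models and topological strings}, J. Geom. Phys. \textbf{61} (2011), 1181--1202.

\bibitem{EO07} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem{Fay73} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.

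\bibitem{Giv03} A.~Givental, \emph{$A_{n-1}$ singularities and $n$KdV hierarchies}, Mosc. Math. J. \textbf{3} (2003), 475--505.

\bibitem{GJZ} S.~Guo, C.~Ji, Q.~Zhang, \emph{A generalization of the Witten conjecture through spectral curve}, arXiv:2309.12271.

\bibitem{GZ26} S.~Guo, Q.~Zhang, \emph{Canonical quantum curve I}, arXiv:2611.00997.

\bibitem{Iwa20} K.~Iwaki, \emph{2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis}, arXiv:1902.06439.

\bibitem{KS91} V.~Kac, A.~Schwarz, \emph{Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B \textbf{257} (1991), 329--334.

\bibitem{Kon92} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem{Kri77} I.~Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys \textbf{32} (1977), no.~6, 185--213.

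\bibitem{MJD00} T.~Miwa, M.~Jimbo, E.~Date, \emph{Solitons: differential equations, symmetries and infinite dimensional algebras}, Cambridge University Press, 2000.

\bibitem{Wit91} E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry \textbf{1} (1991), 243--310.

\end{thebibliography}

\end{document}
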